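\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\mean}{\mathfrak{m}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{Amenable groups in coarsely convex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finitely generated group which carries a reversible system of quasi-geodesics, stable under passing to subpaths, along which the distance is convex up to multiplicative and additive constants. We prove that if the group is amenable and has finite rational cohomological dimension, then it is virtually abelian. The system need not be invariant under the group. This is a purely coarse version of the theorems of Avez, Zimmer and Adams--Ballmann. We first show, by mass transport, that quasi-geodesics heading to a common point at infinity almost never merge. We then build spheres of fields of parallel lines, and bound their dimension with the Borsuk--Ulam theorem.
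\end{abstract}

\tableofcontents

\section{Introduction}

In non-positive curvature, amenability forces flatness. Avez \cite{Avez} proved that a closed non-positively curved Riemannian manifold is flat when its fundamental group has subexponential growth, and Zimmer \cite{Zimmer} obtained the same conclusion when this group is amenable. After the work of Burger--Schroeder \cite{BS}, the result was extended to singular spaces by Adams--Ballmann \cite{AB} (see also Caprace--Monod \cite{CM}): an amenable group acting properly and cocompactly by isometries on a CAT(0) space is virtually abelian.

Amenability and being virtually abelian are both invariant under quasi-isometry. One would therefore like to know whether non-positive curvature at large scale is enough. Several notions of this kind have been studied, among which combability \cite{ECHLPT}, semihyperbolicity \cite{AlBr}, and a convexity inequality considered by Gromov \cite[\S6.B]{Gromov93} and developed by Fukaya--Oguni \cite{FO}. There are answers for special classes of amenable groups. Alonso--Bridson \cite{AlBr} showed that polycyclic subgroups of semihyperbolic groups are virtually abelian, and Fukaya--Oguni \cite{FO} deduced the same for coarsely convex groups whose system of quasi-geodesics is invariant. To our knowledge, the question for general amenable groups has remained open for each of these notions.

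The classical argument averages Busemann functions against an invariant measure on the boundary, and ends with a splitting theorem. It relies on an isometric action and on the exact convexity of these functions. Once a multiplicative constant is allowed, even balls need not be convex. In this paper we give a different argument, which answers the question for groups of finite dimension that satisfy Gromov's inequality along a reversible system of quasi-geodesics.

\subsection{Coarsely convex groups}

We work with the following definition.

\begin{defi}[{\cite[\S3]{FO}}]\label{def:cc}
A metric space $X$ is \emph{reversibly coarsely convex} if there are a constant $E\geq1$ and a family $\Gcal$ of maps $c:[0,L]\to X$, where $L\geq 0$ depends on $c$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Any two points of $X$ are the endpoints of a member of $\Gcal$. The family is stable under reversal and under restriction to subintervals (up to translation of the parameter).
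\item For $c\in\Gcal$ and $s,t\in[0,L]$, we have $E^{-1}|s-t|-E\leq d(c(s),c(t))\leq E|s-t|+E$.
\item Let $c:[0,L]\to X$ and $c':[0,L']\to X$ be in $\Gcal$. Set $\delta_0=d(c(0),c'(0))$ and $\delta_1=d(c(L),c'(L'))$. Then $|L-L'|\leq E(\delta_0+\delta_1+1)$, and for $0\leq\lambda\leq1$,
\begin{equation}\label{eq:gromov}
d\big(c(\lambda L),c'(\lambda L')\big)\leq E(1-\lambda)\delta_0+E\lambda\delta_1+E.
\end{equation}
\end{enumerate}
A finitely generated group is \emph{reversibly coarsely convex} if it is quasi-isometric to such a space.
\end{defi}

In the terminology of \cite{FO}, these are the coarsely convex spaces whose system of good quasi-geodesics is symmetric and prefix closed. There $|L-L'|$ is only bounded by some function of $\delta_0+\delta_1$, but moving the endpoints by steps of bounded size gives an affine bound.

Examples include CAT(0) spaces, Busemann spaces and geodesic Gromov-hyperbolic spaces, with the family of all geodesic segments, and convex subsets of normed spaces, with the family of affine segments. Note that the group is not required to act on $X$, nor to preserve $\Gcal$ in any sense.

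\subsection{The rigidity theorem}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated, reversibly coarsely convex group. Assume that $\Gamma$ has finite cohomological dimension over $\Q$, or more generally that
\begin{equation}\label{eq:H}
H^q(\Gamma;\K\Gamma)\neq0\quad\text{for some field }\K\text{ and some }q\geq0.
\end{equation}
If $\Gamma$ is amenable, then it is virtually abelian.
\end{thm}

The dimension assumption holds as soon as $\Gamma$ acts properly on a finite-dimensional contractible simplicial complex. This complex need not be related to the space $X$ of Definition~\ref{def:cc}. Since groups of subexponential growth are amenable, we obtain the following.

\begin{cor}
A reversibly coarsely convex group of finite rational cohomological dimension is either virtually abelian or of exponential growth.
\end{cor}

It is a well-known problem to decide whether a closed Riemannian manifold without conjugate points and with zero topological entropy must be flat. Theorem~\ref{thm:main} gives a positive answer under a large-scale convexity assumption.

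\begin{cor}\label{cor:ncp}
Let $M$ be a closed Riemannian manifold without conjugate points. Assume that there is $E\geq1$ such that any two geodesics $c,c':[0,1]\to\widetilde M$ with $c(0)=c'(0)$ satisfy
\[d(c(\lambda),c'(\lambda))\leq E\lambda\, d(c(1),c'(1))+E\quad\text{for }0\leq\lambda\leq1.\]
If $\pi_1(M)$ is amenable, for instance if the geodesic flow has zero topological entropy, then $M$ is flat.
\end{cor}

\begin{rem}
We do not settle the question for all combable or semihyperbolic groups. The proof uses the factor $\lambda$ in \eqref{eq:gromov}, as well as the stability of $\Gcal$ under restriction and reversal. We also do not know whether \eqref{eq:H} follows from Definition~\ref{def:cc}. It is used only in Lemma~\ref{lem:dense}.
\end{rem}

\subsection{Flows and spheres of parallel lines}

The proof of Theorem~\ref{thm:main} takes place in $\Gamma$ itself, and has five steps.

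\begin{enumerate}
\item Move all points of $\Gamma$ towards a target, and send the target to infinity. This defines a \emph{flow}. By \eqref{eq:H}, the image of a flow is uniformly coarsely dense at all times.
\item Prove that, with respect to an invariant mean, the orbits of a flow almost never merge. Seen from suitable basepoints, a flow thus becomes a field of parallel bi-infinite lines, which can be reversed.
\item Consider a family of such fields indexed by the sphere $\Sph^{k-1}$, in which antipodal points give opposite fields. The Borsuk--Ulam theorem, applied in one finite ball of $\Gamma$, bounds $k$.
\item If the lines through the identity do not fill $\Gamma$ up to sublinear error, construct a $k$-disc of new targets. Its flows and their reverses form a family indexed by $\Sph^k$.
\item For the largest $k$, deduce that $\Gamma$ has polynomial growth. A second use of the Borsuk--Ulam theorem, in the asymptotic cone, shows that $\Gamma$ is virtually abelian.
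\end{enumerate}

The use of compactly supported cohomology to extend geodesics, as in Step~1, comes from Ontaneda \cite{Ontaneda} and Geoghegan--Ontaneda \cite{GO} in the CAT(0) setting. Step~2 uses the mass transport principle of percolation theory \cite{BLPS}. It plays the role of the theorem of Caprace--Monod \cite{CM} that a unimodular cocompact group of isometries of a proper CAT(0) space fixes no point at infinity outside the Euclidean factor.

\paragraph{Organisation of the paper}
Section~\ref{sec:reminders} contains a discrete form of Definition~\ref{def:cc} and the classical results that we quote. Steps~1 and~2 are carried out in Sections~\ref{sec:flows} and~\ref{sec:merge}, and Steps~3 and~4 in Section~\ref{sec:spheres}. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:ncp} in Section~\ref{sec:proofs}.

\section{Reminders}\label{sec:reminders}

Throughout, $\Gamma$ is an infinite finitely generated group with identity $e$ and left-invariant word metric $d$. We write $|x|=d(e,x)$. The closed ball of radius $r$ about $e$ is $B(r)$, and its cardinality is $V(r)$. A subset is \emph{$r$-dense} if every point of $\Gamma$ is at distance at most $r$ from it. A map $f:\Gamma\to\Gamma$ has \emph{bounded displacement} if $\sup_xd(x,f(x))<\infty$. We denote by $\Sph^{k-1}$ the unit sphere of $\R^k$, which is empty for $k=0$.

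\subsection{Convex systems of paths}

A \emph{path} of length $L\in\N$ is a map $c:\{0,\dots,L\}\to\Gamma$.

\begin{defi}\label{def:system}
Let $K\geq1$ be an integer. A \emph{$K$-convex system} is a set $\Lcal$ of paths with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Any two points of $\Gamma$ are joined by a path of $\Lcal$, and $\Lcal$ is stable under reversal and under passing to subpaths.
\item\label{b} If $c\in\Lcal$ has length $L$ and $0\leq m,n\leq L$, then $K^{-1}|m-n|-K\leq d(c(m),c(n))\leq K|m-n|$.
\item\label{c} If $c,c'\in\Lcal$ have lengths $L,L'\geq1$ and $0\leq n\leq\min(L,L')$, then
\[d(c(n),c'(n))\leq K\Big(d(c(0),c'(0))+\frac nL\,d(c(L),c'(L'))+1\Big).\]
\end{enumerate}
A \emph{ray} (resp.\ \emph{line}) of $\Lcal$ is a map $\N\to\Gamma$ (resp.\ $\Z\to\Gamma$) all of whose finite subpaths belong to $\Lcal$.
\end{defi}

\begin{lemma}\label{lem:discrete}
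If $\Gamma$ is reversibly coarsely convex, then it admits a $K$-convex system for some $K$.
\end{lemma}

\begin{proof}
Let $X$, $\Gcal$ and $E$ be as in Definition~\ref{def:cc}, and let $f:X\to\Gamma$ be a quasi-isometry. Fix a large constant $A$. Let $\Lcal$ be the set of paths $c$, of any length $L$, for which some $c_0:[0,L]\to X$ in $\Gcal$ satisfies $d(c(n),f(c_0(n)))\leq A$ for all $n$. This set is stable under reversal and subpaths, and it satisfies \ref{b} for large $K$.

Given $x,y\in\Gamma$, take a member of $\Gcal$ whose endpoints are mapped uniformly close to $x$ and $y$. If its length is at least $1$, shorten it by less than $1$ to make the length an integer. Otherwise $d(x,y)$ is uniformly bounded, and we replace it with a member of length $1$ having the same origin, which exists because $X$ is unbounded. If $A$ is large enough, in both cases we obtain a path of $\Lcal$ from $x$ to $y$.

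Finally, let $c_0,c_0'\in\Gcal$ have lengths $L,L'\geq1$, let $n\leq\min(L,L')$, and set $\lambda=n/L$. With the notation of Definition~\ref{def:cc},
\begin{align*}
d(c_0(n),c_0'(n))&\leq d(c_0(\lambda L),c_0'(\lambda L'))+E\lambda|L-L'|+E\\
&\leq E\delta_0+E\lambda\delta_1+E^2\lambda(\delta_0+\delta_1+1)+2E\leq3E^2(\delta_0+\lambda\delta_1+1).
\end{align*}
Applying $f$ and moving points by at most $A$ only changes the constant, which proves \ref{c}.
\end{proof}

\subsection{Limits}\label{sec:limits}

Fix a non-principal ultrafilter $\omega$ on $\N$. As balls are finite, a bounded sequence $(x_i)$ in $\Gamma$ takes one and the same value for $\omega$-almost every $i$, which we denote by $\lim_\omega x_i$.

Given $K$-convex systems $\Lcal_i$, let $\lim_\omega\Lcal_i$ be the set of paths that belong to $\Lcal_i$ for $\omega$-almost every $i$. This is again a $K$-convex system. Indeed, it joins any two given points because only finitely many paths between them satisfy \ref{b}, and the other conditions are clear.

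For a map $f:\Gamma\to\Gamma$ and $g\in\Gamma$, set $(g^*f)(x)=g^{-1}f(gx)$. Suppose that we are given a $K$-convex system $\Lcal$, a family of maps of bounded displacement, and a sequence $(g_i)$ in $\Gamma$. To \emph{recentre} these data along $(g_i)$ means to replace $\Lcal$ with $\lim_\omega g_i^{-1}\Lcal$, and each map $f$ with the pointwise limit $\lim_\omega g_i^*f$.

Any finitely many values of the recentred maps agree with those of the maps $g_i^*f$ for $\omega$-almost every $i$, and left translations are isometries. Hence recentring preserves, with the same constants, every inequality between distances that involves finitely many of the maps and holds at all points of $\Gamma$. It also preserves the property of defining rays or lines of the system.

\subsection{Invariant means and mass transport}

If $\Gamma$ is amenable, it carries a mean $\mean$ on $\ell^\infty(\Gamma)$ which is invariant under right translations. We write $\mean(A)$ for the mean of the indicator function of $A\subset\Gamma$.

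\begin{fact}\label{fact:mt}
Let $F:\Gamma\times\Gamma\to\R$ be a bounded function such that $F(g,h)=0$ whenever $d(g,h)>r$, for some $r$. Then the functions $g\mapsto\sum_hF(g,h)$ and $h\mapsto\sum_gF(g,h)$ have the same mean.
\end{fact}

\begin{proof}
For each $u\in B(r)$, the functions $g\mapsto F(g,gu)$ and $h\mapsto F(hu^{-1},h)$ differ by a right translation. Sum over $u$.
\end{proof}

\subsection{Cohomology with group ring coefficients}\label{sec:cohom}

Let $\K$ be a field. The standard resolution of the trivial $\K\Gamma$-module $\K$ has $\Gamma^{q+1}$ as a $\K$-basis in degree $q$. An equivariant map $\Gamma^{q+1}\to\K\Gamma$ is determined by its coefficient at $e$, which is a function $\Gamma^{q+1}\to\K$ with finite support on each $\Gamma$-orbit. There are finitely many orbits of tuples of diameter at most $r$. Therefore $H^*(\Gamma;\K\Gamma)$ is computed, with the usual coboundary, by the \emph{coarse cochains}: these are the functions $\beta:\Gamma^{q+1}\to\K$ which, for every $r$, vanish on all but finitely many tuples of diameter at most $r$.

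Suppose that $\Gamma$ has a $K$-convex system. By \ref{b} and \ref{c}, two of its paths from $e$ to adjacent points are uniform quasi-geodesics, their lengths differ by a bounded amount, and they stay uniformly close at equal times. So $\Gamma$ is combable in the sense of \cite{ECHLPT}, and the following applies.

\begin{fact}[{\cite[Th.\,10.2.6]{ECHLPT}}]\label{fact:FP}
A combable group has a classifying space with finitely many cells in each dimension. In particular, $\K$ has a resolution by finitely generated free $\K\Gamma$-modules.
\end{fact}

If moreover $\Gamma$ has finite cohomological dimension $q$ over $\K$, then $H^q(\Gamma;\K\Gamma)\neq0$. Indeed, the functor $H^q(\Gamma;\cdot)$ is non-zero and right exact, so it is non-zero on some free module, and it commutes with direct sums by Fact~\ref{fact:FP}. Thus the first assumption of Theorem~\ref{thm:main} implies \eqref{eq:H}.

\subsection{Polynomial growth and the Borsuk--Ulam theorem}

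We will need two more classical results.

\begin{fact}[\cite{Gromov81,Pansu}]\label{fact:GP}
If $\Gamma$ has polynomial growth, then it has a torsion-free nilpotent subgroup of finite index. Let $d_1,d_2,\dots$ be the ranks of the successive quotients of the lower central series of this subgroup. The asymptotic cone $\lim_\omega(\Gamma,d/n,e)$ is homeomorphic to $\R^N$, where $N=\sum_jd_j$, and has Hausdorff dimension $\sum_jjd_j$.
\end{fact}

\begin{fact}[Borsuk--Ulam, see {\cite[\S2.1]{Matousek}}]\label{fact:BU}
Let $k\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item\label{BU1} If $\Sph^{k-1}$ is covered by at most $k$ closed sets, then one of them contains two antipodal points.
\item\label{BU2} If $N<k$, then any continuous map $\Sph^{k-1}\to\R^N$ takes the same value at two antipodal points.
\end{enumerate}
\end{fact}

\section{Flows}\label{sec:flows}

From now until the end of Section~\ref{sec:abelian}, we assume that $\Gamma$ is amenable, satisfies \eqref{eq:H}, and admits a $K$-convex system. The integer $K$ is fixed, and the word \emph{system} means $K$-convex system.

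\subsection{Construction of flows}

In this section we move all points towards a target at infinity, and estimate how the motion depends on the target.

\begin{defi}
A \emph{flow} of a system $\Lcal$ is a sequence $\phi=(\phi^n)_{n\geq0}$ of maps $\Gamma\to\Gamma$ such that $n\mapsto\phi^nx$ is a ray of $\Lcal$ starting at $x$ for each $x\in\Gamma$, and
\begin{equation}\label{eq:flow}
d(\phi^{m+n}x,\phi^{m'+n}y)\leq K\big(d(\phi^mx,\phi^{m'}y)+1\big)
\end{equation}
for all $x,y\in\Gamma$ and $m,m',n\geq0$. A \emph{full orbit} of $\phi$ is a line $\ell$ of $\Lcal$ such that
\begin{equation}\label{eq:orbit}
d\big(\ell(m+n),\phi^n\ell(m)\big)\leq K\quad\text{for all }m\in\Z\text{ and }n\geq0.
\end{equation}
\end{defi}

We do not ask $\phi^n$ to be the $n$-th iterate of $\phi^1$. Note that each $\phi^n$ is $2K$-Lipschitz and moves points by at most $Kn$.

\begin{lemma}\label{lem:construct}
Let $(\Lcal_i)$ be a sequence of systems, and let $a_i\in\Gamma$ satisfy $|a_i|\to\infty$. For each $i$ and $x\in\Gamma$, choose a path $c_{i,x}\in\Lcal_i$ from $x$ to $a_i$.
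\begin{enumerate}[label=(\arabic*)]
\item\label{con1} The formula $\phi^nx=\lim_\omega c_{i,x}(n)$ defines a flow of $\lim_\omega\Lcal_i$.
\item\label{con2} Fix $x\in\Gamma$. For $\omega$-almost every $i$, let $c_i'\in\Lcal_i$ be a path from $x$ to a point $b_i$. Suppose that $\lim_\omega|b_i|=\infty$ and that $\theta:=\lim_\omega d(a_i,b_i)/|a_i|$ is finite. Then for all $n\geq0$,
\[d\big(\phi^nx,\lim\nolimits_\omega c_i'(n)\big)\leq K^2\theta n+K.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{b}, the length of $c_{i,x}$ is at least $(|a_i|-|x|)/K$, and $d(x,c_{i,x}(n))\leq Kn$. So the limits exist and define rays. The subpath of $c_{i,x}$ after time $m$ and the subpath of $c_{i,y}$ after time $m'$ both end at $a_i$. Applying \ref{c} to them gives \eqref{eq:flow}. For the second point, \ref{c} gives
\[d(c_{i,x}(n),c_i'(n))\leq K\Big(\frac{Kn\,d(a_i,b_i)}{|a_i|-|x|}+1\Big)\]
for $\omega$-almost every $i$, and we take the limit.
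\end{proof}

\subsection{Flows are coarsely surjective}

In this section we use the cohomological assumption \eqref{eq:H}. The important point in the next lemma is that $\rho$ does not depend on the displacement of the map.

\begin{lemma}\label{lem:dense}
There is an integer $\rho\geq0$ such that every $2K$-Lipschitz map $f:\Gamma\to\Gamma$ of bounded displacement has $\rho$-dense image.
\end{lemma}

\begin{proof}
Let $\beta$ be a coarse cocycle of degree $q$ whose class is non-zero. Since $\Gamma$ is infinite, $q\geq1$. Let $F_*$ be a resolution of $\K$ by finitely generated free modules (Fact~\ref{fact:FP}), and choose an equivariant chain homotopy equivalence from $F_*$ to the standard resolution. The image of $F_q$ only involves tuples of diameter at most $r$, for some $r$. A coarse $q$-cocycle which vanishes on all such tuples pulls back to zero on $F_q$, and hence its class is zero.

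Choose $\rho$ so that $B(\rho)$ contains each of the finitely many tuples of diameter at most $2Kr$ on which $\beta$ does not vanish. Suppose that the image of $f$ is not $\rho$-dense. After replacing $f$ with some $g^*f$, we may assume that the image misses $B(\rho)$.

The map $f$ is Lipschitz and has finite fibres, so $f^*\beta$ is a coarse cocycle. By the choice of $\rho$ it vanishes on all tuples of diameter at most $r$, so its class is zero. On the other hand, $f^*\beta-\beta$ is the coboundary of
\[(x_0,\dots,x_{q-1})\longmapsto\sum_{j=0}^{q-1}(-1)^j\beta\big(x_0,\dots,x_j,f(x_j),\dots,f(x_{q-1})\big),\]
which is a coarse cochain because $f$ has bounded displacement. Thus the class of $\beta$ is zero, a contradiction.
\end{proof}

We fix such a $\rho$ for the rest of the paper.

\begin{cor}\label{cor:orbits}
Let $\phi$ be a flow of a system. Then $\phi^n(\Gamma)$ is $\rho$-dense for every $n$, and for every $x\in\Gamma$ there is a full orbit $\ell$ of $\phi$ with $d(x,\ell(0))\leq\rho$.
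\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:dense}. Choose points $p_i$ with $d(\phi^ip_i,x)\leq\rho$, and set $\ell(m)=\lim_\omega\phi^{i+m}p_i$ for $m\in\Z$. This is a line. Moreover, \eqref{eq:flow} gives $d(\phi^{i+m+n}p_i,\phi^n(\phi^{i+m}p_i))\leq K$, and \eqref{eq:orbit} follows.
\end{proof}

\section{The orbits of a flow almost never merge}\label{sec:merge}

Inequality \eqref{eq:flow} prevents orbits from moving apart. In this section we prove that, outside a set of mean zero, they do not come together either. This is the only place where amenability is used. We set
\[\rho_1=\rho+K,\qquad C_1=2K^2(\rho_1+1)+K+2\rho_1,\qquad C_2=C_1+2K(K+1),\qquad C_3=C_2+4K^2.\]

\subsection{The mass transport argument}

The idea is as follows. Orbits remain coarsely dense for ever, so a place where orbits come together is visited at all times. Each visit uses up a pair of orbits, and there are not enough pairs.

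\begin{prop}\label{prop:null}
Let $\phi$ be a flow of a system. For all $x,y\in\Gamma$ and $n\geq1$, the set
\[Z=\big\{g\in\Gamma:\ d(x,y)>K\,d(\phi^n(gx),\phi^n(gy))+C_1\big\}\]
satisfies $\mean(Z)=0$.
\end{prop}

\begin{proof}
For $t\in\N$ and $p,q\in\Gamma$, set $d_t(p,q)=\sup_{u\geq t}d(\phi^up,\phi^uq)$. This quantity is non-increasing in $t$, and by \eqref{eq:flow},
\begin{equation}\label{eq:dt}
d(\phi^tp,\phi^tq)\leq d_t(p,q)\leq K\big(d(\phi^tp,\phi^tq)+1\big).
\end{equation}
Say that $A\subset\Gamma$ is \emph{$t$-separated} if $d_t(p,q)>K$ for all distinct $p,q\in A$. In that case $\phi^t$ is injective on $A$, by \eqref{eq:dt}. Let $\alpha_t\in[0,1]$ be the supremum of $\mean(A)$ over all $t$-separated sets $A$. The sequence $(\alpha_t)$ is non-increasing.

Fix $\epsilon>0$ and an integer $N\geq1$. Choose $t_0$ such that $\alpha_t>\alpha_{t_0}-\epsilon$ for all $t$, and set $t_j=t_0+jn$ for $0\leq j\leq N$. Take a $t_N$-separated set $A$ with $\mean(A)>\alpha_{t_0}-\epsilon$. It is also $t_0$-separated, so it is contained in a maximal $t_0$-separated set $A'$. Since $\mean(A')\leq\alpha_{t_0}$, we have
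\begin{equation}\label{eq:small}
\mean(A'\smallsetminus A)<\epsilon.
\end{equation}
By maximality, every point of $\Gamma$ is at $d_{t_0}$-distance at most $K$ from a point of $A'$. Together with Corollary~\ref{cor:orbits}, this shows that $\phi^t(A')$ is $\rho_1$-dense for all $t\geq t_0$.

For each $g\in Z$ and $0\leq j<N$, we can therefore choose $p=p(g,j)$ and $q=q(g,j)$ in $A'$ with
\begin{equation}\label{eq:pq}
d(\phi^{t_j}p,gx)\leq\rho_1\quad\text{and}\quad d(\phi^{t_j}q,gy)\leq\rho_1.
\end{equation}
By \eqref{eq:flow}, the points $\phi^{t_{j+1}}p$ and $\phi^{t_{j+1}}q$ are within $K(\rho_1+1)$ of $\phi^n(gx)$ and $\phi^n(gy)$ respectively. Hence \eqref{eq:dt} gives
\[d_{t_{j+1}}(p,q)\leq K\,d(\phi^n(gx),\phi^n(gy))+C_1-2\rho_1.\]
Set $r=d(x,y)$. As $g\in Z$, we deduce from this and \eqref{eq:pq} that
\begin{equation}\label{eq:cross}
d_{t_{j+1}}(p,q)<r-2\rho_1\leq d_{t_j}(p,q).
\end{equation}

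We now let each $g\in Z$ send one unit of mass for each $0\leq j<N$. If $p$ or $q$ lies outside $A$, the unit is sent to one of these two points which lies outside $A$. Otherwise it is sent to $p$. The distance travelled is at most $|x|+|y|+\rho_1+Kt_N$.

By \eqref{eq:pq}, a point of $A'\smallsetminus A$ receives at most $2V(\rho_1)$ units for each $j$, and so at most $2NV(\rho_1)$ units in total.

Consider now the units received by a point $p\in A$. The corresponding points $q$ lie in $A$, and $d(\phi^{t_N}p,\phi^{t_N}q)<r$ by \eqref{eq:cross}. Since $\phi^{t_N}$ is injective on $A$, there are at most $V(r)$ possibilities for $q$. Given $p$ and $q$, at most one $j$ satisfies \eqref{eq:cross}, because $d_t(p,q)$ is non-increasing in $t$. Given $p$ and $j$, at most $V(\rho_1)$ elements $g$ satisfy \eqref{eq:pq}. Thus $p$ receives at most $V(r)V(\rho_1)$ units.

Fact~\ref{fact:mt} and \eqref{eq:small} yield
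\[N\,\mean(Z)\leq2NV(\rho_1)\epsilon+V(r)V(\rho_1).\]
We divide by $N$, and let $N\to\infty$ and $\epsilon\to0$.
\end{proof}

\subsection{Families of parallel flows}

In this section we apply Proposition~\ref{prop:null} to a whole family of flows at once. We call a flow $\phi$ \emph{parallel} if
\begin{equation}\label{eq:parallel}
d(x,y)\leq K\,d(\phi^nx,\phi^ny)+C_2\quad\text{for all }x,y\in\Gamma\text{ and }n\geq0.
\end{equation}
Let $W\subset\R^k$ and $A\geq0$. A family $(\phi_v)_{v\in W}$ of flows of one system is \emph{$A$-Lipschitz} if
\begin{equation}\label{eq:lip}
d(\phi_v^nx,\phi_w^nx)\leq A|v-w|n+K\quad\text{for all }v,w\in W,\ x\in\Gamma\text{ and }n\geq0.
\end{equation}

\begin{cor}\label{cor:recentre}
Any $A$-Lipschitz family of flows can be recentred so that all its members become parallel.
\end{cor}

\begin{proof}
Let $W_0\subset W$ be countable and dense. Enumerate the sets $Z$ of Proposition~\ref{prop:null} associated to all flows $\phi_w$ with $w\in W_0$, all $x,y\in\Gamma$ and all $n\geq1$. A finite union of these sets has mean zero, so we can pick $g_i$ outside the first $i$ of them. After recentring along $(g_i)$, the family is still $A$-Lipschitz, and
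\[d(x,y)\leq K\,d(\phi_w^nx,\phi_w^ny)+C_1\]
for all $w\in W_0$, $x,y\in\Gamma$ and $n\geq0$. Given $v\in W$ and $n$, choose $w\in W_0$ with $A|v-w|n\leq1$. Then $d(\phi_w^nx,\phi_w^ny)\leq d(\phi_v^nx,\phi_v^ny)+2(K+1)$, which gives \eqref{eq:parallel} for $\phi_v$.
\end{proof}

For parallel flows we can compare orbits in the past as well as in the future.

\begin{lemma}\label{lem:twosided}
Let $(\phi_v)_{v\in W}$ be an $A$-Lipschitz family of parallel flows. Let $\ell$ and $\ell'$ be full orbits of $\phi_v$ and $\phi_w$ respectively. Then for all $n\in\Z$,
\[d(\ell(n),\ell'(n))\leq K\,d(\ell(0),\ell'(0))+KA|v-w||n|+C_3.\]
\end{lemma}

\begin{proof}
Set $\delta=d(\ell(0),\ell'(0))$ and let $n\geq0$. By \eqref{eq:orbit}, \eqref{eq:flow} and \eqref{eq:lip},
\[d(\ell(n),\ell'(n))\leq2K+K(\delta+1)+A|v-w|n+K.\]
For negative times, \eqref{eq:orbit} and \eqref{eq:lip} give
\[d\big(\phi_v^n\ell(-n),\phi_v^n\ell'(-n)\big)\leq\delta+3K+A|v-w|n.\]
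By \eqref{eq:parallel}, it follows that $d(\ell(-n),\ell'(-n))\leq K\delta+3K^2+KA|v-w|n+C_2$.
\end{proof}

\section{Spheres of parallel lines}\label{sec:spheres}

\subsection{Definition and first properties}

Set $C=2C_3+4K\rho$. This constant depends only on $(\Gamma,d)$ and $K$.

\begin{defi}\label{def:sphere}
Let $k\geq0$. A \emph{sphere of rank $k$} consists of a system $\Lcal$ together with a line $n\mapsto\xi_s(x,n)$ of $\Lcal$ for each $s\in\Sph^{k-1}$ and $x\in\Gamma$. We require that for some $A\geq0$, and for all $s,t\in\Sph^{k-1}$, $x,y\in\Gamma$ and $n\in\Z$,
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $d(x,\xi_s(x,0))\leq\rho$;
\item\label{S2} $\xi_{-s}(x,n)=\xi_s(x,-n)$;
\item\label{S3} $d(\xi_s(x,n),\xi_t(y,n))\leq K\,d(x,y)+A|s-t||n|+C$.
\end{enumerate}
\end{defi}

Any system is a sphere of rank $0$. The maps $\xi_s(\cdot,n)$ have bounded displacement, and a recentred sphere is again a sphere. The constant $A$ will deteriorate as the rank increases, whereas $\rho$ and $C$ will not.

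To a sphere of rank $k$ we associate a map $P:\Gamma\times\R^k\to\Gamma$, defined by $P(x,0)=x$ and
\[P(x,v)=\xi_{v/|v|}\big(x,\lfloor|v|\rfloor\big)\quad\text{for }v\neq0.\]

\begin{lemma}\label{lem:P}
There is $A_0\geq1$, depending on the sphere, such that for all $x,y\in\Gamma$ and $v,w\in\R^k$,
\begin{align}
d(P(x,v),P(y,w))&\leq A_0\big(d(x,y)+|v-w|+1\big),\label{eq:P1}\\
d(x,P(x,v))&\geq|v|/K-A_0.\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $0<|v|\leq|w|$. Then $|v|\cdot\big|v/|v|-w/|w|\big|\leq|v-w|$, so \ref{S3} and \ref{b} give
\[d(P(x,v),P(y,w))\leq K\,d(x,y)+A|v-w|+C+K(|v-w|+1).\]
The case $v=0$ of \eqref{eq:P1}, and the estimate \eqref{eq:P2}, follow from \ref{S1} and \ref{b}.
\end{proof}

\subsection{The rank is bounded}

\begin{prop}\label{prop:bound}
Let $R$ be an integer with $2R/K-K>2C$. Then every sphere has rank $k<V(\rho+KR)$.
\end{prop}

\begin{proof}
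For $g\in B(\rho+KR)$, let $F_g$ be the closure of $\{s\in\Sph^{k-1}:\xi_s(e,R)=g\}$. These closed sets cover $\Sph^{k-1}$, by \ref{S1} and \ref{b}. By \ref{S3}, every $s\in F_g$ satisfies $d(\xi_s(e,R),g)\leq C$.

If $k\geq V(\rho+KR)$, then by Fact~\ref{fact:BU}.\ref{BU1} some $F_g$ contains two antipodal points $s$ and $-s$. Using \ref{S2}, we get $d(\xi_s(e,R),\xi_s(e,-R))\leq2C$. But this distance is at least $2R/K-K$ by \ref{b}, which contradicts the choice of $R$.
\end{proof}

\subsection{Increasing the rank}

In this section we show that a sphere can be enlarged unless its lines through $e$ fill $\Gamma$ up to sublinear error. If a point $x$ is far from these lines, we use them to fill a large sphere about $x$ with a disc that stays far from $x$. The points of this disc are the targets of the new flows.

\begin{prop}\label{prop:increase}
Consider a sphere of rank $k\geq0$, with associated map $P$. If
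\[\limsup_{|x|\to\infty}\frac{d(x,P(e,\R^k))}{|x|}>0,\]
then there exists a sphere of rank $k+1$.
\end{prop}

\begin{proof}
Let $(\Lcal,\xi)$ be the given sphere. Choose $0<\epsilon\leq1$ and points $x_i\in\Gamma$ such that $D_i:=|x_i|\to\infty$, $D_i\geq A_0$ and $d(x_i,P(e,\R^k))\geq\epsilon D_i$. Let $W$ be the closed unit ball of $\R^k$.

\smallskip\noindent\emph{The disc of targets.}
Let $\gamma_i:\{0,\dots,D_i\}\to\Gamma$ be a word geodesic from $e$ to $x_i$. For $v\in W$, set
\[y_i(v)=\gamma_i\big(\lfloor D_i\max(0,2|v|-1)\rfloor\big)\quad\text{and}\quad a_i(v)=x_i^{-1}P\big(y_i(v),6KD_iv\big).\]
If $|v|\leq1/2$, then $y_i(v)=e$, so $|a_i(v)|\geq\epsilon D_i$ by the choice of $x_i$. If $|v|\geq1/2$, then \eqref{eq:P2} and $d(x_i,y_i(v))\leq D_i$ give $|a_i(v)|\geq3D_i-A_0-D_i\geq D_i$. Together with \eqref{eq:P1}, this shows that for all $v,w\in W$,
\begin{equation}\label{eq:targets}
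|a_i(v)|\geq\epsilon D_i\quad\text{and}\quad d(a_i(v),a_i(w))\leq A_0\big((6K+2)D_i|v-w|+2\big).
\end{equation}

\smallskip\noindent\emph{The disc of flows.}
Set $\Lcal_i=x_i^{-1}\Lcal$ and $\xi^i_s(x,n)=x_i^{-1}\xi_s(x_ix,n)$. Let $(\Lcal',\xi')$ be their limit, that is, the given sphere recentred along $(x_i)$. For each $v\in W$, Lemma~\ref{lem:construct}.\ref{con1} applied to the targets $a_i(v)$ gives a flow $\phi_v$ of $\Lcal'$. By Lemma~\ref{lem:construct}.\ref{con2} and \eqref{eq:targets}, the family $(\phi_v)_{v\in W}$ is $A_1$-Lipschitz, where $A_1=K^2A_0(6K+2)/\epsilon$.

We claim that
\begin{equation}\label{eq:equator}
\xi'_s(x,\cdot)\text{ is a full orbit of }\phi_s\quad\text{for all }s\in\Sph^{k-1}\text{ and }x\in\Gamma.
\end{equation}
Indeed, $y_i(s)=x_i$, so $a_i(s)=\xi^i_s(e,6KD_i)$. Fix $m\in\Z$, and for large $i$ consider the path
\[n\longmapsto\xi^i_s(x,m+n),\qquad0\leq n\leq6KD_i-m.\]
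It belongs to $\Lcal_i$, and it starts at $\xi'_s(x,m)$ for $\omega$-almost every $i$. By \ref{S3}, it ends within $K|x|+C$ of $a_i(s)$. Hence Lemma~\ref{lem:construct}.\ref{con2} applies with $\theta=0$, and gives $d(\phi_s^n\xi_s'(x,m),\xi_s'(x,m+n))\leq K$. This proves the claim.

We now recentre $\Lcal'$, $\xi'$ and $(\phi_v)$ simultaneously, along a sequence provided by Corollary~\ref{cor:recentre}, and keep the same notation. All the flows $\phi_v$ become parallel. By Section~\ref{sec:limits}, the pair $(\Lcal',\xi')$ is still a sphere, the family is still $A_1$-Lipschitz, and \eqref{eq:equator} still holds.

\smallskip\noindent\emph{The new sphere.}
Write the points of $\Sph^k\subset\R^k\times\R$ as $s=(v,h)$, so that $v\in W$. For $x\in\Gamma$, define a line $\eta_s(x,\cdot)$ of $\Lcal'$ as follows.
\begin{itemize}
\item If $h=0$, set $\eta_s(x,\cdot)=\xi'_v(x,\cdot)$.
\item If $h>0$, let $\eta_s(x,\cdot)$ be a full orbit of $\phi_v$ with $d(x,\eta_s(x,0))\leq\rho$, as given by Corollary~\ref{cor:orbits}.
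\item If $h<0$, set $\eta_s(x,n)=\eta_{-s}(x,-n)$. This is a line because $\Lcal'$ is stable under reversal.
\end{itemize}
Conditions \ref{S1} and \ref{S2} hold, on the equator because they hold for $\xi'$, and elsewhere by construction. It remains to check \ref{S3}.

By \eqref{eq:equator}, the line $\eta_{(v,h)}(x,\cdot)$ is a full orbit of $\phi_v$ whenever $h\geq0$. So if $s$ and $t$ lie in the closed upper hemisphere, Lemma~\ref{lem:twosided} gives
\begin{equation}\label{eq:hemi}
d(\eta_s(x,n),\eta_t(y,n))\leq K\big(d(x,y)+2\rho\big)+KA_1|s-t||n|+C_3=K\,d(x,y)+KA_1|s-t||n|+\tfrac12C.
\end{equation}
By \ref{S2}, the same estimate holds in the closed lower hemisphere.

Suppose finally that $s$ and $t$ lie in opposite open hemispheres. If $k\geq1$, a shortest arc from $s$ to $t$ meets the equator at a point $u$, and $|s-u|$ and $|u-t|$ are at most $|s-t|$. We apply \eqref{eq:hemi} to $\eta_s(x,n)$ and $\eta_u(x,n)$, then to $\eta_u(x,n)$ and $\eta_t(y,n)$. Adding the two estimates gives \ref{S3} with $A=2KA_1$. If $k=0$, then $|s-t|=2$, and \ref{S1} and \ref{b} give directly
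\[d(\eta_s(x,n),\eta_t(y,n))\leq d(x,y)+2\rho+2K|n|,\]
which implies \ref{S3} with the same $A$. Thus $(\Lcal',\eta)$ is a sphere of rank $k+1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The group has polynomial growth}

By Proposition~\ref{prop:bound}, there is a sphere of largest rank $k$. Let $P$ be its associated map, and set $Q=P(e,\cdot):\R^k\to\Gamma$. By Proposition~\ref{prop:increase},
\begin{equation}\label{eq:fill}
\max_{x\in B(r)}d(x,Q(\R^k))=o(r)\quad\text{as }r\to\infty.
\end{equation}
In particular $k\geq1$, since $\Gamma$ is infinite.

\begin{prop}\label{prop:poly}
The group $\Gamma$ has polynomial growth.
\end{prop}

\begin{proof}
Let $r$ be large. By \eqref{eq:fill}, every point of $B(r)$ is within $r/4$ of some point $Q(v)$, and then $|v|\leq2Kr$ by \eqref{eq:P2}. The Euclidean ball of radius $2Kr$ in $\R^k$ is covered by $M$ balls of radius $r/(8A_0)$, where $M$ does not depend on $r$. By \eqref{eq:P1}, the map $Q$ sends each of them into a ball of $\Gamma$ of radius $r/8+A_0\leq r/4$. Hence $B(r)$ is covered by $M$ balls of radius $r/2$. So $V(r)\leq MV(r/2)$ for all large $r$, which implies polynomial growth.
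\end{proof}

\subsection{The group is virtually abelian}\label{sec:abelian}

\begin{prop}\label{prop:abelian}
The group $\Gamma$ is virtually abelian.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:poly}, we can apply Fact~\ref{fact:GP}, whose notation we keep. Let $G=\lim_\omega(\Gamma,d/n,e)$. For $v\in\R^k$, let $Q_\infty(v)\in G$ be the point represented by the sequence $(Q(nv))_n$. The map $Q_\infty:\R^k\to G$ is Lipschitz by \eqref{eq:P1}.

This map is surjective. Indeed, let $(x_n)$ be a sequence with $|x_n|=O(n)$. By \eqref{eq:fill}, there are $v_n\in\R^k$ with $d(x_n,Q(v_n))=o(n)$, and $|v_n|=O(n)$ by \eqref{eq:P2}. Then \eqref{eq:P1} shows that $(x_n)$ represents $Q_\infty(\lim_\omega v_n/n)$. Since Lipschitz maps do not increase Hausdorff dimension, we obtain $\sum_jjd_j\leq k$.

On the other hand, for $s\in\Sph^{k-1}$ we have $Q(ns)=\xi_s(e,n)$ and $Q(-ns)=\xi_s(e,-n)$. By \ref{b}, the points $Q_\infty(s)$ and $Q_\infty(-s)$ are therefore at distance at least $2/K$. As $G$ is homeomorphic to $\R^N$, Fact~\ref{fact:BU}.\ref{BU2} gives $k\leq N=\sum_jd_j$.

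The two inequalities force $d_j=0$ for all $j\geq2$. The torsion-free nilpotent subgroup of Fact~\ref{fact:GP} thus has finite commutator subgroup, and so it is abelian.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ncp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Gamma$ is infinite. It admits a $K$-convex system by Lemma~\ref{lem:discrete}, and it satisfies \eqref{eq:H} by assumption or by Section~\ref{sec:cohom}. The standing assumptions of Section~\ref{sec:flows} hold, and Proposition~\ref{prop:abelian} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ncp}]
Since $M$ has no conjugate points, $\widetilde M$ is contractible and all its geodesics are minimising. In particular $\pi_1(M)$ has finite cohomological dimension.

Let $c,c':[0,1]\to\widetilde M$ be geodesics, and let $c''$ be the geodesic from $c(0)$ to $c'(1)$. We apply the hypothesis to $c$ and $c''$, and then to the reverses of $c''$ and $c'$. This gives
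\[d(c(\lambda),c'(\lambda))\leq E(1-\lambda)\,d(c(0),c'(0))+E\lambda\,d(c(1),c'(1))+2E.\]
The bound on the difference of lengths in Definition~\ref{def:cc} follows from the triangle inequality. Hence $\widetilde M$, with the family of all unit-speed geodesic segments, is reversibly coarsely convex, and so is $\pi_1(M)$.

If the geodesic flow has zero topological entropy, then $\pi_1(M)$ has subexponential growth by Manning's inequality \cite{Manning}, and hence is amenable. Whenever $\pi_1(M)$ is amenable, it is virtually abelian by Theorem~\ref{thm:main}. Finally, a closed Riemannian manifold without conjugate points whose fundamental group has polynomial growth is flat, by the theorems of Burago--Ivanov \cite{B��I} and Lebedeva \cite{Lebedeva}.
\end{proof}

\end{document}
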